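# Exact solution of the infinite-order transition in explosive percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the infinite-order transition that a marginal initial distribution of clusters can produce in explosive percolation with $m\ge2$ choices. This transition was previously described using an approximate equation and a numerically estimated exponent. We prove that it occurs when the amplitude of the marginal tail approaches its limit slowly from below, and we obtain its sharp asymptotics. For logarithmic corrections to the tail, the percolation cluster grows as $S\simeq A\,\delta^{\nu(1+\mu)}\exp(-d\delta^{-\mu})$, where $\delta=t-t_c$. Every $\mu>0$ occurs, whereas $\nu$ depends only on $m$ and is found in closed form; for $m=2$ it equals $4\pi/(9\sqrt3)$. The cluster size distribution converges to a universal scaling form. The susceptibility is infinite up to $t_c$ and diverges as $\delta^{-1-\mu}\ln(1/\delta)$ above it, with an explicit amplitude. These results correct two relations proposed earlier for this transition.

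## I. Introduction

In explosive percolation, each new link is selected from several candidates so as to favor small clusters [1]. The transition looks abrupt in simulations, but it is continuous [2,3]. For evolution from isolated nodes, scaling theories were developed in Refs. [4,5].

Slowly decaying initial distributions change the critical behavior. For ordinary percolation this can be studied with generating functions [6,7]. Da Costa, Dorogovtsev, Goltsev, and Mendes [8] considered the rule that joins the smallest clusters from two samples of $m$ nodes. They identified the marginal initial distribution $P(s,0)\propto s^{1-\tilde\tau}$, $\tilde\tau=2+1/(2m-1)$, and found that it produces a critical phase with infinite susceptibility. They argued that this phase ends in an infinite-order transition of the Berezinskii–Kosterlitz–Thouless (BKT) type [9]. Transitions of this type are known in growing networks [10], where proofs are available [11].

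The description of the transition in Ref. [8] has two unproved inputs. A factor $\ln^\lambda s$ in the critical distribution is read off from numerical data, and the evolution above the threshold is replaced by an approximate closed equation. The outcome is the leading exponential factor of the order parameter. We know of no later derivation from the exact equation.

Here we give such a derivation for a broad class of marginal initial distributions. The essential singularity turns out to be set by the correction to the power law, so the exponent $\tilde\tau$ does not determine it. The prefactor exponent and the scaling function are universal. Table I compares the results.

| | Ref. [8] | This work |
|---|---|---|
| $S$ | $\exp(-d\delta^{-\mu})$, leading factor | $A\,\delta^{\nu(1+\mu)}\exp(-d\delta^{-\mu})$ |
| $\mu$ and $\lambda$ | $\mu=1/(n\lambda-1)$; $\lambda\approx1$ numerically | $\mu=1/(n\lambda)$; every $\mu>0$ occurs |
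| $\chi$ above $t_c$ | $(md\mu/2)\,\delta^{-1-\mu}$ | $(m^2d\mu^2/c)\,\delta^{-1-\mu}\ln(1/\delta)$ |

*Table I. The infinite-order transition at $t_c>0$. Here $n=2m-1$, and $c$ and $\nu$ are defined in Eq. (4). The last column refers to the initial distributions of Eq. (12).*

Three earlier ideas enter the proofs. We use the link between order preservation and $L^1$ estimates found by Crandall and Tartar [12], and a deterministic version of the cluster-merging argument of Riordan and Warnke [3]. The picture of a front that follows a slowly varying initial tail is familiar from reaction–diffusion equations [13].

Section II states the model and the results. Section III develops estimates for comparing solutions. Section IV solves the transition, and Sec. V removes the restriction on small clusters. Two calculations are placed in the appendices.

## II. Results

At each step we draw two samples of $m\ge2$ nodes, take from each the node lying in the smallest cluster, and link these two nodes. Time $t$ is the number of added links per node. As in Ref. [8], we study the infinite system. The probability $P(s,t)$ that a node belongs to a cluster of size $s$ obeys

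$$
\partial_tP(s)=s\sum_{u=1}^{s-1}Q(u)Q(s-u)-2sQ(s). \tag{1}
$$

Here $Q$ is the distribution of the selected cluster. For real $s\ge0$ we define the tails $G$ and $H$, in terms of which

$$
G(s)=1-\sum_{u\le s}P(u),\qquad H=G^m,\qquad Q(u)=H(u-1)-H(u). \tag{2}
$$

The equation for $P(s)$ involves only sizes up to $s$, so the solution is unique for all times (see also Ref. [14]). The relative size of the percolation cluster is $S(t)=G(\infty,t)$, and $t_c=\inf\{t:S(t)>0\}$. The generalized susceptibility [4] is

$$
\chi=\sum_{s:\,P(s)>0}sQ(s)^2/P(s). \tag{3}
$$

We use the constants

$$
\begin{gathered}
n=2m-1,\qquad \alpha=1/n,\qquad \theta=m\alpha,\qquad \omega=1-\theta=\theta-\alpha,\\
c=2m\,\mathrm B(\omega,\omega),\qquad b=1+2\theta\,[\psi(2\omega)-\psi(\omega)],\qquad \nu=\alpha(b-1),
\end{gathered} \tag{4}
$$

where $\mathrm B$ and $\psi$ are the beta and digamma functions. For $m=2$, $\nu=4\pi/(9\sqrt3)$. The sign $\simeq$ means that the ratio tends to 1, and $C$ denotes positive constants that may change from line to line.

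It is convenient to replace the tail by the quantity

$$
U(s,t)=\frac1{c\,s\,G(s,t)^n}, \tag{5}
$$

which has the dimension of time. A marginal power law $G\propto s^{-\alpha}$ corresponds to constant $U$. We impose two conditions on the initial distribution.

**(H)** As $x\to\infty$, $U(e^x,0)=T(x)+o(\eta(x))$. Here $T$ is a positive $C^2$ function defined for large $x$, with $\eta=-T'>0$ and $0\le T''\le C\eta/x$. We write $r=T(\infty)\ge0$.

**(B)** For every $R$, $\inf_{s\le R}U(s,0)>r$. Equivalently, $\sum_{u\ge k}P(u,0)<(crk)^{-\alpha}$ for all integers $k\ge1$. This is automatic if $r=0$.

Condition (H) gives $\eta(x')/\eta(x)\ge(x/x')^C$ for $x'\ge x$. Consequently, for large $x$ and $|y|\le x/2$,

$$
\begin{gathered}
T-r\ge x\eta/C\ge x^{-C},\qquad x/C\le T/\eta\le x^C,\\
T(x+y)=T(x)-\eta y+O(\eta y^2/x).
\end{gathered} \tag{6}
$$

Also, $x\eta\to0$, and $\eta(x+y)\simeq\eta(x)$ if $y=o(x)$.

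Every such $T$ with $r<1/c$ can be realized. Put $\sum_{u\ge k}P(u,0)=[ckT(\ln k)]^{-\alpha}$ for all $k$ above a large $k_0$, and leave the remaining nodes isolated. For $r>0$ this gives $P(s,0)\simeq a_0s^{1-\tilde\tau}$ with $r=1/[c(na_0)^n]$. These are the initial asymptotics and the threshold of Ref. [8].

We parametrize times just above $r$ by $t=T(\xi)$, $\xi\to\infty$, and set

$$
\eta=\eta(\xi),\qquad \Lambda=T(\xi)/\eta,\qquad s_\xi=e^\xi\Lambda^b. \tag{7}
$$

**Theorem 1.** *There is a continuous nonincreasing function $g$ on $(0,\infty)$, depending only on $m$, with $C_m=g(\infty)>0$, such that (H) and (B) imply $t_c=r$ and the following statements.*

*(i) For $0\le t\le r$ we have $S=0$, $\chi=\infty$, and*

$$
G(s,t)\simeq\{cs\,[T(\ln s)-t]\}^{-\alpha},\qquad s\to\infty. \tag{8}
$$

*(ii) The percolation cluster has size*

$$
S(T(\xi))\simeq C_m\,e^{-\alpha\xi}\,T(\xi)^{-\alpha}\left|\frac{T'(\xi)}{T(\xi)}\right|^{\nu}. \tag{9}
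$$

*(iii) For every real $\tau$ and $0<\sigma\le\infty$,*

$$
(\eta s_\xi)^\alpha\,G\big(\sigma s_\xi,\;T(\xi)+\eta\tau\big)\to e^{\alpha\tau}g(\sigma e^\tau). \tag{10}
$$

*(iv) The susceptibility is*

$$
\chi(T(\xi))\simeq\frac{m^2}{nc}\,\frac{\ln\xi}{|T'(\xi)|}. \tag{11}
$$

By Eqs. (6) and (9), $S$ vanishes faster than every power of $t-t_c$, so the transition is of infinite order. The amplitude $C_m$ is universal, but we do not have a closed form for it.

For example, take any $\mu,d>0$, $0<r<1/c$, and

$$
T(x)=r+(\alpha x/d)^{-1/\mu}. \tag{12}
$$

Then $\alpha\xi=d\delta^{-\mu}$ and $\eta=\alpha\delta^{1+\mu}/(d\mu)$. Theorem 1 gives the last column of Table I, with $A=C_mr^{-\alpha}[\alpha/(d\mu r)]^\nu$, and

$$
G(s,t_c)\simeq(cs)^{-\alpha}\left(\frac{\alpha\ln s}{d}\right)^{\lambda},\qquad \lambda=\frac1{n\mu}. \tag{13}
$$

The BKT value $\mu=1/2$ is one member of this family. Flatter singularities also occur: $T=r+1/\ln x$ gives $\ln S\simeq-\alpha e^{1/\delta}$.

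Two relations of Ref. [8] therefore need correction.

1. The relation $\mu=1/(n\lambda-1)$ must be replaced by $\mu=1/(n\lambda)$. This can be seen directly by taking $r=0$ in Eq. (12). The process then starts from a critical distribution $P(s)\simeq\text{const}\cdot s^{1-\tilde\tau}\ln^\lambda s$, as assumed there.
2. The relation $\chi\simeq(m/2)\,\partial_t\ln S$ fails. Between $T(\xi)$ and $T(\xi)+\eta$, the increment of $\ln S$ tends to $\alpha$, whereas $\int\chi\,dt\simeq(m^2/nc)\ln\xi$.

Both relations were obtained by substituting $Q\simeq mS^{m-1}P$. This substitution requires $G(s)\simeq S$, which holds only for $s\gg s_\xi$.

Our second result shows that (B) serves only to exclude a transition of finite order.

**Theorem 2.** *Assume (H) with $r>0$, but not (B). Then either $S(t_c+\delta)\ge\delta^\beta$ for some finite $\beta$ and all small $\delta>0$, or all conclusions of Theorem 1 hold.*

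Thus, within the class (H), every infinite-order transition obeys Eqs. (8)–(11).

## III. Comparison of solutions

We first rewrite Eq. (1) for the tail. We then prove a stability estimate and a lower bound on $S$.

### A. Evolution of the tail

Summing Eq. (1) over sizes up to $s$ gives

$$
\partial_tG(s)=\mathcal N[G](s):=2\int_{(0,s]}u\,H(s-u)\,Q(du),\qquad Q=-dH. \tag{14}
$$

This form makes sense for any nonnegative, nonincreasing, right-continuous $G$, with $H(0)=H(0+)$. We call such a function a profile. A time-dependent profile that is $C^1$ in $t$ is a subsolution if $\partial_tG\le\mathcal N[G]$, and a supersolution if $\partial_tG\ge\mathcal N[G]$. The value $\mathcal N[G](s)$ depends only on the restriction of $G$ to $(0,s]$.

Equation (14) is invariant under the rescalings

$$
G(s,t)\mapsto(\ell h)^\alpha G(\ell s,t_0+ht), \tag{15}
$$

which divide $U$ by $h$. A beta integral shows that it has the solutions $G_\rho=[cs(\rho-t)]^{-\alpha}$. We call them flat, since $U=\rho-t$ does not depend on $s$.

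### B. Stability

Fix $0<\kappa<\omega$ and put $\|f\|_R=\int_0^R|f(s)|\,s^{\alpha+\kappa-1}ds$.

**Lemma 1.** *Let $G_1$ be a subsolution and $G_2$ a supersolution on $(0,R]\times[t_0,t_1]$. Suppose that $U_1,U_2\ge a(t)>0$ there, with $a$ continuous. Then $E=\|(G_1-G_2)_+\|_R$ satisfies*

$$
E(t_1)\le E(t_0)\exp\left(K\int_{t_0}^{t_1}\frac{dt}{a(t)}\right), \tag{16}
$$

*where $K$ depends only on $m$ and $\kappa$. In particular, ordered profiles remain ordered.*

*Proof.* For $p>0$ let $X(p)=\sup\{s:H(s)>p\}$, with $\sup\emptyset=0$. Then $X(p)>s$ exactly when $H(s)>p$, and

$$
\mathcal N[G](s)=\int_0^\infty\!\!\int_0^\infty\phi_s\big(X(p),X(p')\big)\,dp\,dp',\qquad
\phi_s(u,v)=(u1_{u\le s}+v1_{v\le s})\,1_{u+v>s}.
$$

In each argument, $\phi_s$ is nondecreasing on $[0,s]$ and constant on $(s,\infty]$. Hence raising a profile on $(0,s)$, while keeping its value at $s$, cannot decrease $\mathcal N(s)$.

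Let $G_*=\max(G_1,G_2)$. At each $s$, the profile $G_*$ touches $G_1$ or $G_2$ from above. Considering the two cases gives

$$
\partial_t(G_1-G_2)_+\le1_{G_1>G_2}\big(\mathcal N[G_1]-\mathcal N[G_2]\big)\le\mathcal N[G_*]-\mathcal N[G_2].
$$

Next let $W(s)=\int_0^sH(u)H(s-u)\,du$. This is the same double integral with $\phi_s$ replaced by $w_s(u,v)=[\min(u,s)+\min(v,s)-s]_+$. Since $-\partial_s(w_s/s)=\phi_s/s^2$ almost everywhere,

$$
\mathcal N[G]/s^2=-\partial_s(W/s). \tag{17}
$$

Put $k=1+\alpha+\kappa$. The bound on $U$ gives $W=O(s^{-\alpha})$, so integration by parts produces no boundary term at zero:

$$
\int_0^Rs^{k-2}\mathcal N[G]\,ds=k\int_0^Rs^{k-2}W\,ds-R^{k-1}W(R). \tag{18}
$$

We have $W_*-W_2=(H_*+H_2)*(H_*-H_2)\ge0$, and

$$
H_*+H_2\le2(csa)^{-\theta},\qquad H_*-H_2\le m(csa)^{-\omega}(G_1-G_2)_+ .
$$

Finally, $\int_u^\infty s^{k-2}(s-u)^{-\theta}ds=\mathrm B(\omega,\omega-\kappa)\,u^{k-1-\theta}$. Subtracting Eq. (18) for $G_2$ from that for $G_*$, and dropping the nonpositive boundary term, gives $E'\le KE/a$ with $K=2mk\,\mathrm B(\omega,\omega-\kappa)/c$. ∎

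Comparison with a flat solution shows that every solution of Eq. (1) satisfies

$$
U(s,t)\ge\inf_{s'\le s}U(s',t_0)-(t-t_0),\qquad t\ge t_0. \tag{19}
$$

Monotonicity in $s$ converts integral bounds into pointwise ones. Let $G$ and $\Gamma$ be profiles with $s\Gamma(s)$ nondecreasing, and let $\zeta\le1/4$. Then

$$
\begin{aligned}
\|(G-\Gamma)_+\|_s\le\zeta s^{\alpha+\kappa}\Gamma(s)&\ \Rightarrow\ G(s)\le(1+C\sqrt\zeta)\,\Gamma(s),\\
\|(\Gamma-G)_+\|_{2s}\le\zeta s^{\alpha+\kappa}\Gamma(s)&\ \Rightarrow\ G(s)\ge(1-C\sqrt\zeta)\,\Gamma(s).
\end{aligned} \tag{20}
$$

To see this, average over an interval of length $s\sqrt\zeta$ to the left or to the right of $s$, respectively.

### C. Merging of large clusters

**Lemma 2.** *For a solution of Eq. (1), or any rescaling of one, and $h>0$,*

$$
S(t+h)^{2m}\ge G(s,t)^{2m}\,[1-cU(s,t)/h]. \tag{21}
$$

*Proof.* Let $G_{\rm iso}$ be the solution starting from isolated nodes. By Eq. (1), its number of finite clusters per node, $\sum_sP(s)/s$, decreases at rate $1-S_{\rm iso}^{2m}$. This number starts at 1 and stays nonnegative, and $S_{\rm iso}$ is nondecreasing. Therefore $1-S_{\rm iso}(t)^{2m}\le1/t$.

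Put $\gamma=G(s,t)$. By Eq. (15), $\gamma\,G_{\rm iso}(u/s,\gamma^nsh)$ is a solution in the variables $(u,h)$. At $h=0$ it equals $\gamma1_{u<s}\le G(u,t)$. Apply Lemma 1, let $u\to\infty$, and use $1/(\gamma^ns)=cU(s,t)$. ∎

## IV. The infinite-order transition

We now prove Theorem 1. We trap the solution between two explicit profiles and deduce the form of the critical phase. We then construct the scaling limit and calculate $S$ and $\chi$.

### A. Approach to the critical point

Define

$$
G^\pm(\sigma,\tau)=[c\sigma\Psi_\pm(z)]^{-\alpha},\qquad z=-\tau-\ln\sigma,\qquad
\Psi_\pm(z)=z-b\ln z\mp z^{-1/2}. \tag{22}
$$

Appendix A shows that there is $z_0\ge4$ such that, in the region $z\ge z_0$, $G^+$ is a supersolution and $G^-$ is a subsolution. This calculation fixes the value of $b$. We also take $z_0$ large enough that $z/2\le\Psi_\pm\le z$ and $1/2\le\Psi_\pm'\le1$ there.

The rescaled solution is

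$$
G_\xi(\sigma,\tau)=(\eta s_\xi)^\alpha G\big(\sigma s_\xi,T(\xi)+\eta\tau\big),\qquad\tau\ge-\Lambda. \tag{23}
$$

The corresponding quantity (5) is $U_\xi=U/\eta$.

**Lemma 3.** *Fix $0<\epsilon<1$ and $R\ge1$. For all large $\xi$, and all $(\sigma,\tau)$ with $\tau\ge-\Lambda$ and $z\ge z_0+2$,*

$$
\begin{aligned}
U_\xi&\ge\Psi_+(z)-\epsilon&&\text{if }\sigma\le R,\\
U_\xi&\le\Psi_-(z)+\epsilon&&\text{if }1/R\le\sigma\le R.
\end{aligned} \tag{24}
$$

*Proof.* Write $x=\ln s$, $y=x-\xi$, and $L=\ln^2\xi$. At the initial time $\tau=-\Lambda$ we have $\ln\sigma=y-b\ln\Lambda$ and $z=\Lambda+b\ln\Lambda-y$. By (H) and Eq. (6),

$$
\Psi_\pm(z)=\Lambda-y+o(1),\qquad U_\xi=\Lambda-y+o(1), \tag{25}
$$

uniformly for $|y|\le L$. The condition $\sigma\le2R$ implies $y\le L$ for large $\xi$.

For $y<-L$, the bound $\Psi_+'\le1$ gives $\Psi_+(z)\le\Lambda-y+o(1)$. We claim that $U_\xi\ge\Lambda-y-o(1)$ there. For any $\epsilon'>0$, condition (H) and convexity give

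$$
U(e^x,0)\ge T(x+\epsilon')\ge T(\xi)-\eta\,(y+\epsilon')
$$

for $x$ above some fixed $x_1$. For $x\le x_1$, condition (B) and the identity $U=e^{-x}/c$ for $x<0$ give $U\ge r+(1+|x|)/C$. On the other hand, $T(\xi)-\eta y=r+o(1)(1+|x|)$. This proves the claim.

It follows that initially $G_\xi(\sigma,\tau)\le G^+(\sigma,\tau+\epsilon/2)$ for all $\sigma\le2R$. Lemma 1, applied on each interval $(0,\sigma]$, preserves this inequality wherever $z\ge z_0+1$. This proves the first line of Eq. (24).

For the second line, compare $G^-(\cdot,\tau-\epsilon/2)$ with $G_\xi$ on $(0,2\sigma]$. By Eq. (25), their initial ordering can fail only at rescaled sizes below $e^{-L}$. Hence $E(-\Lambda)\le Ce^{-\kappa L}$. By the first part, we may take $a(\tau')=(-\tau'-\ln2\sigma-1)/2$ in Lemma 1. Therefore

$$
E(\tau)\le C\Lambda^{2K}e^{-\kappa L},
$$

which is smaller than every power of $1/\Lambda$. Since $G^-\ge\Lambda^{-\alpha}/C$ at the point considered, Eq. (20) gives

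$$
U_\xi\le\Psi_-(z+\epsilon/2)\,[1+o(1/\Lambda)]\le\Psi_-(z)+\epsilon. \qquad ∎
$$

### B. The critical phase

Given a large $x$, choose $\xi$ with $s_\xi=e^x$. Then $x-\xi=O(\ln x)$ and $T(\xi)-T(x)=O(\eta\ln x)$. Lemma 3 at $\sigma=1$ gives

$$
U(e^x,t)\simeq T(x)-t\quad\text{uniformly for }0\le t\le T(x)-\eta(x)\ln^2x. \tag{26}
$$

By Eq. (6), this range contains $[0,r]$. This proves Eq. (8), and it shows that $S=0$ for $t\le r$.

### C. Scaling of the cluster size distribution

Consider sequences $G_j$ of rescaled solutions of Eq. (1), whose initial times tend to $-\infty$. Call such a sequence *admissible* if, for every $\epsilon$ and $R$, it satisfies Eq. (24) for $|\tau|\le R$ and all large $j$. By Lemma 3, $G_{\xi_j}$ is admissible whenever $\xi_j\to\infty$. We show that all admissible sequences have the same limit.

For $\sigma\le R$, $\tau\le R$, and large $j$,

$$
G_j(\sigma,\tau)\le C_R\,\sigma^{-\alpha}. \tag{27}
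$$

For small $\sigma$ this follows from Eq. (24) at $\tau=R$. It extends to the remaining points because $G_j$ decreases in $\sigma$ and increases in $\tau$. Equation (18) then gives $\|\partial_\tau G_j\|_R\le C_R$.

Let $G_j$ and $\hat G_j$ be admissible, and fix $\tau$, $R$, and $0<\epsilon<1$. Choose $\tau_0<\tau$ so negative that, at time $\tau_0$, $z\ge z_0+3$ and $2z^{-1/2}\le\epsilon/4$ for all $\sigma\le R$. Then

$$
\Psi_-(z-\epsilon)+\epsilon/8\le\Psi_+(z)-\epsilon/8 .
$$

By Eq. (24), $G_j(\sigma,\tau_0)\le\hat G_j(\sigma,\tau_0+\epsilon)$ for large $j$ on any compact subset of $(0,R]$. Together with Eq. (27), this gives

$$
\big\|\big(G_j(\cdot,\tau_0)-\hat G_j(\cdot,\tau_0+\epsilon)\big)_+\big\|_R\to0 .
$$

By Lemma 1 and Eq. (27), the same limit holds with $\tau$ in place of $\tau_0$. Removing the time shift costs at most $C\epsilon$, with $C$ independent of $\epsilon$ and $\tau_0$. Letting $\epsilon\to0$ and exchanging the sequences, we obtain $\|G_j(\cdot,\tau)-\hat G_j(\cdot,\tau)\|_R\to0$.

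Subsequences of admissible sequences are admissible. Hence every admissible sequence is Cauchy, and all of them converge to one profile $\mathcal G(\sigma,\tau)$, which depends only on $m$.

The rescaling $G_j\mapsto e^{\alpha h}G_j(e^h\sigma,\tau-h)$ preserves $z$ and the values of $U$, so it preserves admissibility. It therefore leaves $\mathcal G$ unchanged. Taking $h=\tau$ yields

$$
\mathcal G(\sigma,\tau)=e^{\alpha\tau}g(\sigma e^\tau),\qquad g=\mathcal G(\cdot,0).
$$

By Eq. (27) and dominated convergence, we can pass to the limit in the integrated form of Eqs. (14) and (17). In the sense of distributions this gives

$$
\sigma\,(g+w)'=w-\alpha g,\qquad w=g^m*g^m .
$$

The convolution $w$ is continuous on $(0,\infty)$, and hence so is $g$. Monotone functions that converge in $L^1_{\rm loc}$ to a continuous function converge locally uniformly. This proves Eq. (10) for finite $\sigma$. By Eq. (24), $g$ is positive near zero.

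### D. Critical behavior of $S$

Let $S_j(\tau)=G_j(\infty,\tau)$ and $C_m=g(\infty)$. Since $S_j\le G_j$, we have $\limsup S_j(\tau)\le C_me^{\alpha\tau}$. In the other direction, Lemma 2 gives

$$
\liminf S_j(\tau+h)^{2m}\ge\mathcal G(\sigma,\tau)^{2m}\left[1-\frac1{h\sigma\,\mathcal G(\sigma,\tau)^n}\right].
$$

Choose $\sigma$ with $\mathcal G>0$, and then $h$ large. Comparison with the upper bound shows that $C_m>0$.

Now let $\sigma\to\infty$ at fixed $h$. This gives $\liminf S_j(\tau)\ge C_me^{\alpha(\tau-h)}$ for every $\tau$ and every $h>0$. Thus $S_j(\tau)\to C_me^{\alpha\tau}$, which is Eq. (10) at $\sigma=\infty$. At $\tau=0$ it reads

$$
S(T(\xi))\simeq C_m(\eta s_\xi)^{-\alpha}=C_m\,e^{-\alpha\xi}\,T^{-\alpha}\,\Lambda^{-\alpha(b-1)} .
$$

This is Eq. (9). In particular, $S>0$ for all $t>r$, so $t_c=r$.

### E. The singularity of susceptibility

For a lower bound, the Cauchy–Schwarz inequality gives

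$$
\sum_{s<u\le s'}\frac{uQ(u)^2}{P(u)}\ge s\,\frac{[H(s)-H(s')]^2}{G(s)-G(s')} .
$$

Take $s'=e^hs$ with $h>0$ fixed. If $U(s')\simeq U(s)$, the right-hand side is asymptotic to

$$
\frac{(1-e^{-\theta h})^2}{1-e^{-\alpha h}}\,\frac1{cU(s)}=\frac{m^2}{nc}\,\frac{h+O(h^2)}{U(s)} . \tag{28}
$$

For $t\le r$, Eq. (26) shows that $U(s')\simeq U(s)$ and that $U$ is bounded at large $s$. Summing over consecutive blocks gives $\chi=\infty$, which completes part (i).

For $t=T(\xi)$, fix $0<\epsilon<1$. In the range $\ln^3\xi\le\xi-x\le\xi^{1-\epsilon}$, Eq. (26) gives $U(e^x,t)\simeq\eta\,(\xi-x)$ uniformly. Summing Eq. (28) over this range, and then letting $h,\epsilon\to0$, yields

$$
\liminf\frac{\eta\chi}{\ln\xi}\ge\frac{m^2}{nc}.
$$

For an upper bound, write $Q(s)=\int_{G(s)}^{G(s-1)}mv^{m-1}dv$. The Cauchy–Schwarz inequality gives $Q(s)^2/P(s)\le(m^2/n)[G(s-1)^n-G(s)^n]$. Summation by parts and rescaling lead to

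$$
\chi\le\frac{m^2}{n\eta}\int_0^\infty\big[G_\xi(\sigma,0)^n-S_\xi(0)^n\big]\,d\sigma, \tag{29}
$$

where $S_\xi=G_\xi(\infty,\cdot)$. We split the integral into three parts.

- The range $\sigma<1/s_\xi$, where $G=1$, contributes at most $\eta$.
- By Eq. (24), the range $1/s_\xi\le\sigma\le e^{-z_0-2}$ contributes at most
$$
\int_{z_0+2}^{\ln s_\xi}\frac{dz}{c\,[\Psi_+(z)-1]}=\frac{\ln\xi}{c}+O(1).
$$
- The remaining range contributes $O(1)$, by Eq. (27) and Appendix B.

The two bounds agree. This proves Eq. (11) and completes the proof of Theorem 1.

## V. Effect of small clusters

We now prove Theorem 2. We show that, unless the transition has finite order, condition (B) becomes valid shortly before $t_c$, while (H) is preserved by the evolution.

Since $r>0$, the function $U(\cdot,0)$ has a positive lower bound. Equation (19) and Lemma 2 give $0<t_c<\infty$. Lemma 2 also gives

$$
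U(s,t)\ge(t_c-t)/c,\qquad t<t_c, \tag{30}
$$

since otherwise $S$ would be positive before $t_c$.

**The threshold is at most $r$.** Suppose that $r<\rho<t_c$. Then $\|(G_\rho-G)_+\|_\infty$ is finite at $t=0$, where $\|\cdot\|_\infty$ means $\|\cdot\|_R$ with $R=\infty$. By Lemma 1 and Eq. (30), it is finite for all $t<\rho$. This forces $\liminf_{s\to\infty}U(s,t)\le\rho-t$, which contradicts Eq. (30) as $t\to\rho$. Hence $t_c\le r$.

**Condition (B) holds at a later time.** Assume that the first alternative of Theorem 2 fails. Put $t_0=t_c-\delta$ and $D=2cK/\kappa$. If $U(s,t_0)\le2\delta$ for some $s\le\delta^{-D}$, Lemma 2 with $h=4c\delta$ gives $S(t_c+4c\delta)\ge\delta^{\alpha D}/C$. By assumption this cannot happen for all small $\delta$. So there are arbitrarily small $\delta$ for which

$$
U(s,t_0)>2\delta\quad\text{for all }s\le\delta^{-D}. \tag{31}
$$

For $s\ge\delta^{-D}$, compare $G$ with $G_\rho$, where $\rho=T(\ln s+1)>r$. By (H), $G\le G_\rho$ initially at all sizes between a fixed constant and $s$. Thus $\|(G-G_\rho)_+\|_s\le C$ at $t=0$.

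Since $c>1$, we may use $a(t)=(t_c-t)/c$ in Lemma 1. At time $t_0$ the norm is therefore at most $C\delta^{-cK}\le Cs^{\kappa/2}$. Equation (20) and the bound $\rho-r\ge(\ln s)^{-C}$ give, for small $\delta$,

$$
U(s,t_0)\ge(\rho-t_0)(1-Cs^{-\kappa/4})\ge r-t_0+(\rho-r)/2. \tag{32}
$$

If $r>t_c$, Eqs. (31) and (32) imply $\inf_sU(s,t_0)>\delta$. Equation (19) would then keep $S=0$ beyond $t_c$, which is impossible. Hence $t_c=r$. The same two inequalities show that (B) holds at time $t_0$, with $\delta$ in place of $r$.

**Condition (H) is preserved.** Fix $t<r$. Equation (25) does not use (B). It shows that, at the initial time, both

$$
\big\|\big(G_\xi-G^+(\cdot,\tau+\epsilon)\big)_+\big\|_2\quad\text{and}\quad\big\|\big(G^-(\cdot,\tau-\epsilon)-G_\xi\big)_+\big\|_2
$$

are $O(e^{-\kappa L})$. Up to time $t$, Eqs. (22) and (30) allow us to take $a=1/(C\eta)$ in Lemma 1. The rescaled time interval has length $t/\eta$, so these norms grow by a bounded factor. By Eq. (20),

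$$
U(s_\xi,t)=\eta\,[z-b\ln z+o(1)],\qquad z=[T(\xi)-t]/\eta .
$$

With $x=\ln s_\xi$, Eq. (6) turns this into

$$
U(e^x,t)=T\Big(x-b\ln\frac r{r-t}\Big)-t+o(\eta(x)). \tag{33}
$$

Equations (33) and (28) prove part (i) for $t<r$. Moreover, the process restarted at $t_0$ satisfies (H) and (B) with $T_1(x)=T(x-b\ln(r/\delta))-t_0$. Apply Theorem 1 to it at the parameter $\xi+b\ln(r/\delta)$. This parameter corresponds to the original time $T(\xi)$ and the same $\eta$. Its size scale is

$$
e^\xi(r/\delta)^b\,[(T(\xi)-t_0)/\eta]^b\simeq s_\xi .
$$

Parts (ii)–(iv), and part (i) at $t=r$, follow. ∎

*Remark on the hypothesis.* Some slowness condition such as (H) is needed. Suppose instead that $U(s,0)=r+O(s^{-\epsilon})$, as for an uncorrected power law. Taking $\kappa<\epsilon$ and $\rho=r$ above gives $U(s,t_0)=(r-t_0)[1+O(s^{-\kappa/4})]$ for $s\ge\delta^{-D}$. This excludes Eq. (31), directly if $t_c=r$ and through Eq. (19) if $t_c<r$. Such initial distributions fall under the first alternative of Theorem 2, whose critical behavior we do not study.

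## VI. Conclusions

We have proved that explosive percolation can pass from a critical phase into the percolating phase through an infinite-order transition, for every $m\ge2$. For the class (H) we have determined this transition up to one universal amplitude.

The solution separates two effects. The initial tail selects the size $e^\xi$ of the clusters that trigger percolation at time $T(\xi)$, and this produces the essential singularity. While merging, these clusters grow by the further factor $\Lambda^b$, and this produces the universal exponent $\nu$. The final stage is described by the scaling function $g$. The logarithm in the susceptibility comes from the wide range of smaller sizes, which remain nearly critical above the threshold.

The closed form of $C_m$ and the rounding of this transition in finite networks remain open.

## Appendix A: The profiles $G^\pm$

Let $G=[c\sigma\Psi(z)]^{-\alpha}$ with $z=-\tau-\ln\sigma$, and put $f=\ln\Psi$. Then

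$$
\partial_\tau G=\alpha G\,\Psi'/\Psi,\qquad-\sigma\,\partial_\sigma H=\theta H\,(1-f') .
$$

In particular, $G$ is a profile wherever $f'\le1$.

Substitute $u=v\sigma$ in Eq. (14), and use $2\theta=1+\alpha$ and $2\theta\,\mathrm B(\omega,\omega)=\alpha c$. This gives $\mathcal N[G]=\alpha GM/\Psi$, where

$$
M(z)=\Big\langle e^{-\theta[f(z+Y_1)+f(z+Y_2)-2f(z)]}\,\big[1-f'(z+Y_1)\big]\Big\rangle .
$$

Here $Y_1=-\ln V$, $Y_2=-\ln(1-V)$, and the average is over $V$ with the $\mathrm{Beta}(\omega,\omega)$ distribution. Both $Y_i$ are nonnegative, have finite second moments, and have mean $\psi(2\omega)-\psi(\omega)$.

For $\Psi=\Psi_\pm$ and large $z$,

$$
0<f'=1/z+O(z^{-2}\ln z),\qquad f''=O(z^{-2}).
$$

Hence $f(z+Y)-f(z)=Yf'(z)+O(Y^2z^{-2})$ for all $Y\ge0$, and this difference lies between $0$ and $CY/z$. Using $e^{-v}=1-v+O(v^2)$ for $v\ge0$, we find

$$
M=1-\big(1+2\theta\langle Y_1\rangle\big)f'(z)+O(z^{-2})=1-\frac bz+O(z^{-2}\ln z).
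$$

On the other hand, $\Psi_\pm'=1-b/z\pm\tfrac12z^{-3/2}$. For large $z$ we therefore have $\Psi_+'\ge M$ in the first case and $\Psi_-'\le M$ in the second. These are the required supersolution and subsolution inequalities.

## Appendix B: Finite clusters above the scale $s_\xi$

We show that $\int_1^\infty(G_\xi^n-S_\xi^n)\,d\sigma=O(1)$ at $\tau=0$. We work in the rescaled variables, with $-1\le\tau\le0$, and omit the index $\xi$. By Eq. (27) and Sec. IV D, $G\le C\sigma^{-\alpha}$ for $\sigma\le1$, and $1/C\le S\le G\le C$ for $\sigma\ge1$.

For $\ell\ge1$, the first moments of $P$ and $Q$ truncated at $\ell$ are

$$
p_\ell=\int_0^\ell[G(\sigma)-G(\ell)]\,d\sigma,\qquad q_\ell=\int_0^\ell[H(\sigma)-H(\ell)]\,d\sigma .
$$

The bounds just stated, together with $\theta<1$, imply

$$
p_\ell\le C(1+q_\ell),\qquad q_\ell\le C(1+p_\ell),
$$

uniformly in $\ell$ and in large $\xi$.

Equation (14) gives $\partial_\tau G(\ell)\ge2S^mq_\ell$. Therefore $\int_{-1}^0q_\ell\,d\tau\le C$, and so $p_\ell\le C$ at some time in $[-1,0]$.

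In the original variables, Eq. (1) gives

$$
\partial_t\sum_{s\le\ell}sP(s)=\sum_{u+v\le\ell}(u+v)^2Q(u)Q(v)-2\sum_{u\le\ell}u^2Q(u)\le2\Big(\sum_{u\le\ell}uQ(u)\Big)^2,
$$

because $\sum_vQ(v)\le1$. This inequality is invariant under Eq. (15), so $\partial_\tau p_\ell\le2q_\ell^2\le Cq_\ell(1+p_\ell)$. Gronwall's inequality gives $p_\ell(0)\le C$.

Letting $\ell\to\infty$, we obtain $\int_0^\infty(G-S)\,d\sigma\le C$. Since $G^n-S^n\le C(G-S)$ for $\sigma\ge1$, the claim follows.
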